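# The pizza conjecture for Coxeter arrangements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cut a ball in $\mathbb R^n$ containing the origin by the $N$ mirrors of a finite reflection group, and add the volumes of the pieces with alternating signs. Ehrenborg, Morel and Readdy proved that the sum is zero when $N-n$ is positive and even. They conjectured that when $N-n$ is positive and odd, it is zero only if the centre lies on a mirror. We prove this conjecture and determine the sign for all $N$ and $n$. We also prove two refinements conjectured by Ehrenborg. The proof adapts the two-variable wall-crossing of Goresky, Kottwitz and MacPherson to obtain a positivity theorem for the Fourier transform of the alternating sum of the chambers.

## 1. Introduction

Let $W$ be a finite reflection group on an $n$-dimensional Euclidean space $V$. It need not be irreducible, essential or crystallographic. Let $\Phi$ be its set of unit roots, $\Phi^+$ a positive system, and $N=|\Phi^+|\ge1$. Write $\alpha(x)=\langle\alpha,x\rangle$, and put

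$$J=\prod_{\alpha\in\Phi^+}\alpha,\qquad \epsilon=\operatorname{sgn}J,\qquad q=\frac{N-n}{2}.$$

Thus $\epsilon$ is the alternating sum of the characteristic functions of the chambers. A point $a$ is *regular* if $J(a)\neq0$. The *pizza quantity* and the *crust quantity* are

$$P(a,R)=\int_{|x-a|\le R}\epsilon\,dx,\qquad C(a,R)=\int_{|x-a|=R}\epsilon\,dS .$$

Both vanish by symmetry when $a$ lies on a mirror.

### Previous results

Assume $|a|\le R$. The classical pizza theorem [Go] says that $P=0$ when $n=2$ and $N\ge4$ is even. Ehrenborg, Morel and Readdy [EMR1] proved that $P=0$ whenever $N-n$ is positive and even, together with the corresponding result for the crust. Brailov [Br] treated type $B_n$ independently.

For odd $N-n$, Mabry and Deiermann [MD] determined the sign in the plane. The higher-dimensional case is described as "wide open" in [EMR2]. There are three conjectures.

1. ([EMR1, Conjecture 9.5], in the form [E, Conjecture 1.3].) If $N-n$ is positive and odd, then $P(a,R)=0$ only when $a$ lies on a mirror.
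2. ([E, Conjecture 4.1].) For regular $a$, the sign of $\epsilon(a)P(a,R)$ is $(-1)^{\lfloor (n+1)/4\rfloor}$ in type $A_n$ with $n\equiv2,3\pmod 4$. It is $-1$ in type $D_n$ with $n$ odd.
3. ([E, Conjecture 5.2].) In type $D_n$ with $n$ odd, the Taylor coefficients in Theorem 3 below are negative.

For irreducible arrangements of dimension at least three, the best previous result I know is Ehrenborg's computer calculation [E]. It verifies the second conjecture for $n\le7$ and $a$ sufficiently close to the origin.

### New results

We prove all three conjectures. Below, signs take values in $\{-1,0,1\}$, and $1/\Gamma$ is zero at the poles of $\Gamma$.

**Theorem 1.** Let $a$ be regular. Then

$$\operatorname{sgn}P(a,R)=\operatorname{sgn}\frac{J(a)}{\Gamma(1-q)}\quad(|a|\le R),\qquad 
\operatorname{sgn}C(a,R)=\operatorname{sgn}\frac{J(a)}{\Gamma(-q)}\quad(|a|<R).$$

In particular, if $N-n$ is positive and odd, then $(-1)^{(N-n-1)/2}\,\epsilon(a)P(a,R)>0$.

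The cases of sign zero are those of [EMR1]. The last assertion proves the first conjecture. It also proves the second, since $(N-n-1)/2$ equals $(n-2)(n+1)/4$ for $A_n$ and $(n-1)^2/2-1$ for $D_n$.

Let $d_1,\dots,d_n$ be the degrees of $W$ on $V$, and write $(q)_j=q(q+1)\cdots(q+j-1)$.

**Theorem 2.** There are $W$-invariant homogeneous polynomials $M_j$ of degree $2j$, strictly positive at regular points, such that

$$P(a,R)=\frac{J(a)}{\Gamma(1-q)}\sum_{j\ge0}(q)_j\,M_j(a)\,R^{-2q-2j}\qquad(|a|<R).$$

The first is the constant $M_0=\pi^{n/2}\big/\prod_i\Gamma\!\left(\frac{d_i+1}{2}\right)$.

For positive odd $N-n$, all terms of this series therefore have the same sign. The value of $M_0$ gives the closed form for the leading coefficient whose existence was suggested in [E, §4].

**Theorem 3.** Let $W$ have type $D_n$ with $n\ge3$ odd, and let $\Phi^+=\{(e_i\pm e_j)/\sqrt2: i<j\}$. For all integers $p_1>\dots>p_{n-1}>p_n=0$, the coefficient of $a_1^{2p_1}\cdots a_n^{2p_n}$ in the Taylor series of $P(a,1)$ is negative.

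These results rest on the following theorem.

**Theorem 4.** For every finite reflection group, the Fourier transform $\nu$ of the distribution $J(\partial)\epsilon$ is a nonzero positive measure that gives no mass to the mirrors.

### The method

Goresky, Kottwitz and MacPherson [GKM] express the stable discrete series constants as an alternating sum, over chambers, of a function of two dual variables. This function comes from a combinatorial Fourier transform of cones. Crossing a root wall in either variable produces the same sum for the roots orthogonal to that root. The signs in the two wall-crossing formulas are compared by pairing the remaining roots under the reflection [GKM, Lemmas 1.1, 1.2, 2.1 and 2.2].

We apply this scheme to the ordinary Fourier transform. Suppose $-1\in W$. Wall-crossing in the space variable shows that $\nu$ has a polynomial density. Wall-crossing in the dual variable computes this polynomial on each mirror. There the sign from the pairing cancels a power of $i$, leaving a perfect square times the polynomial of lower rank. Invariant theory then extends positivity from the mirrors to all of $V$. For Weyl groups this step uses the roots of even height, which form the system $R_C$ of [GKM, §6].

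## 2. Preliminaries

We use the classification of finite reflection groups and the following published results.

**(F1)** The pointwise stabilizer of a subset of $V$ is generated by the reflections it contains [H, §1.12].

**(F2)** The polynomial $J$ is anti-invariant and divides every anti-invariant polynomial. The invariants are freely generated by homogeneous polynomials $u_i$ of degrees $d_i$, with $\sum(d_i-1)=N$. Their Jacobian is a nonzero multiple of $J$ [H, Chapter 3].

**(F3)** In an irreducible crystallographic root system, the number of positive roots of height $j$ is $\#\{i:d_i-1\ge j\}$ [H, §3.20].

**(F4)** ([BBO, §5]; this also follows from [R].) There is a constant $\kappa>0$ such that, for each regular $a$, some compactly supported probability measure $\mu_a$ on $V$ satisfies

$$\frac1{|W|}\sum_{w\in W}\det(w)\,e^{\langle wa,z\rangle}=\kappa J(a)J(z)\int e^{\langle y,z\rangle}d\mu_a(y)\qquad(z\in V\otimes\mathbb C).$$

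The nonessential case follows from the essential one by translating $\mu_a$ by the $W$-fixed component of $a$.

**(F5)** (The Macdonald–Mehta–Opdam integral [O, Et], used only to evaluate $M_0$.) For $k\ge0$,

$$Z(k):=\pi^{-n/2}\int_V|J|^{2k}e^{-|x|^2}dx=4^{-kN}\prod_i\frac{\Gamma(1+kd_i)}{\Gamma(1+k)}.$$

Normalize the Fourier transform by $\hat f(\xi)=(2\pi)^{-n}\int f(x)e^{-i\langle x,\xi\rangle}dx$, so that $\hat1=\delta_0$. Then

$$\nu=i^NJ\hat\epsilon .$$

This tempered distribution is $W$-invariant and homogeneous of degree $N-n$. For a product of groups it is the tensor product of the distributions of the factors. For an empty root system we set $J=\epsilon=1$.

Write $T[\varphi]$ for the value of a distribution on a test function, and put $g(\xi)=e^{-|\xi|^2/4}$. The polynomial $e^{|x|^2}J(\partial)e^{-|x|^2}$ is anti-invariant with top term $(-2)^NJ$. By (F2) it equals that term. Hence

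$$\pi^{n/2}\,\nu[g]=(J(\partial)\epsilon)\big[e^{-|x|^2}\big]=2^N\int|J|e^{-|x|^2}dx>0. \tag{1}$$

## 3. Wall-crossing in two variables

Fix $\alpha\in\Phi^+$, with reflection $s_\alpha$ and mirror $H=\alpha^\perp$. The set $\Phi_\alpha=\Phi\cap H$ is a root system in the space $H$, with positive roots $\Phi^+\cap H$. Denote the objects attached to it by $W_\alpha,N_\alpha,J_\alpha,\epsilon_\alpha,\nu_\alpha$. Tensor products below refer to $V=\mathbb R\alpha\oplus H$.

For $\gamma\in\Phi^+\setminus(\Phi_\alpha\cup\{\alpha\})$, let $\gamma'$ be the positive root among $\pm s_\alpha\gamma$. This defines an involution without fixed points, so $N-N_\alpha-1=2k_\alpha$ is even. Choose one root $\gamma_j$ from each of the $k_\alpha$ pairs, and write $\gamma_j'=\sigma_js_\alpha\gamma_j$ with $\sigma_j=\pm1$. Put

$$\eta_\alpha=\prod_j\sigma_j,\qquad S_\alpha=\prod_j\gamma_j|_H .$$

We have $\gamma_j'|_H=\sigma_j\gamma_j|_H$, whereas $\gamma_j'(\alpha)=-\sigma_j\gamma_j(\alpha)\neq0$. Therefore

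$$(J/\alpha)|_H=\eta_\alpha S_\alpha^2J_\alpha, \tag{2}$$

$$\lim_{t\to\pm\infty}\epsilon(x+t\alpha)=\pm(-1)^{k_\alpha}\eta_\alpha\,(1\otimes\epsilon_\alpha)(x). \tag{3}$$

The sign $(-1)^{k_\alpha}$ by which these formulas differ is the sign of [GKM, Lemma 1.1(d)].

**Lemma 5.** (a) For $v\in V$,

$$\langle v,\xi\rangle\,\nu=\frac1\pi\sum_{\alpha\in\Phi^+}(-1)^{k_\alpha}\eta_\alpha\,\alpha(v)\,\frac{J}{J_\alpha}\,(1\otimes\nu_\alpha).$$

(b) For $\alpha\in\Phi^+$, in the sense of distributions,

$$\lim_{t\to+\infty}\frac{\sin t\alpha(\xi)}{\alpha(\xi)}\,\nu=\delta_0\otimes S_\alpha^2\nu_\alpha .$$

*Proof.* (a) By (2), the jump of $\epsilon$ across $\alpha^\perp$ in the direction $\alpha$ is $2\eta_\alpha\epsilon_\alpha$ almost everywhere. The divergence theorem on each chamber gives

$$\partial_v\epsilon=2\sum_{\alpha\in\Phi^+}\eta_\alpha\,\alpha(v)\,\delta_0\otimes\epsilon_\alpha .$$

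(An integrated form of this identity appears in [EMR1, §3].) Take Fourier transforms, multiply by $i^{N-1}J$, and use $i^{N-1}=(-1)^{k_\alpha}i^{N_\alpha}$.

(b) By (3) and dominated convergence, $\frac12\big(\epsilon(x+t\alpha)-\epsilon(x-t\alpha)\big)$ tends to $(-1)^{k_\alpha}\eta_\alpha(1\otimes\epsilon_\alpha)$ as a tempered distribution. Taking Fourier transforms gives

$$i\sin(t\alpha(\xi))\,\hat\epsilon\ \longrightarrow\ (-1)^{k_\alpha}\eta_\alpha\,\delta_0\otimes\hat\epsilon_\alpha .$$

Multiply by the polynomial $i^{N-1}J/\alpha$ and use (2). On the right, the signs $\eta_\alpha$ and $(-1)^{k_\alpha}$ each occur twice and cancel. ∎

**Proposition 6.** Suppose $-1\in W$. Then $\nu=Q(\xi)\,d\xi$, where $Q$ is a nonzero real invariant polynomial, homogeneous of degree $N-n$. For each $\alpha\in\Phi^+$, the group $W_\alpha$ contains $-1$ on $\alpha^\perp$, and

$$Q|_{\alpha^\perp}=\pi^{-1}S_\alpha^2\,Q_\alpha . \tag{4}$$

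In particular, $Q$ does not vanish identically on any mirror.

*Proof.* The element $-s_\alpha$ fixes $\alpha$, so it lies in $W_\alpha$ by (F1). It acts as $-1$ on $\alpha^\perp$.

We induct on $n$. For $n=0$ we have $Q=1$, and for $n=1$ we have $Q=1/\pi$. Let $n\ge2$. By Lemma 5(a) and induction, each $\xi_j\nu$ is a real polynomial $F_j$, homogeneous of degree $N-n+1$. The relations $\xi_iF_j=\xi_jF_i$ force $F_j=\xi_jQ$ for a single polynomial $Q$ of degree $N-n$.

The distribution $\nu-Q$ is killed by every $\xi_j$, so it is a multiple of $\delta_0$. It is homogeneous of degree $N-n\ne-n$, so it is zero. By (1), $Q\neq0$.

Finally, $\sin(ts)/s\to\pi\delta_0$ on $\mathbb R$ as $t\to+\infty$. Thus Lemma 5(b) gives (4). ∎

## 4. Positivity

For a codimension-two intersection $X$ of mirrors, let $m(X)$ be the number of mirrors containing it. Call $X$ a *thick flat* if $m(X)\ge3$.

The pointwise stabilizer of a thick flat acts on the plane $X^\perp$ as a dihedral group. It has no nonzero linear invariant, and its quadratic invariants are multiples of $|z|^2$. So every $W$-invariant polynomial $f$ has an expansion

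$$f(y+z)=f(y)+f^X(y)\,|z|^2+O(|z|^3)\qquad(y\in X,\ z\in X^\perp). \tag{5}$$

**Lemma 7.** Suppose $-1\in W$ and $m(X)\le4$ for all $X$. Let $f$ be a real invariant polynomial, homogeneous of degree $N-n$, that vanishes on every thick flat. Then $f$ is a multiple of $Q$.

*Proof.* We induct on $n$. For $n\le1$ both polynomials are constants. Let $n\ge2$, fix $\alpha\in\Phi^+$, and put $H=\alpha^\perp$.

*Step 1: division on a mirror.* Each factor $\gamma_j|_H$ of $S_\alpha$ has as its zero set a thick flat, contained in the mirrors of $\alpha,\gamma_j,\gamma_j'$. Different $j$ give different flats, since otherwise $m(X)\ge5$. By (5), $f$ vanishes to order at least two on each of them. Hence

$$f|_H=S_\alpha^2f_\alpha,$$

where $f_\alpha$ is a homogeneous polynomial of degree $N-n-2k_\alpha=N_\alpha-(n-1)$.

The function $S_\alpha^2$ is the product of the $|\gamma(x)|$ over $\gamma\in\Phi^+\setminus(\Phi_\alpha\cup\{\alpha\})$. It is therefore $W_\alpha$-invariant, and so is $f_\alpha$.

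*Step 2: the induction hypothesis applies to $f_\alpha$.* If $Y\subset H$ is a codimension-two flat of $W_\alpha$, then $Y+\mathbb R\alpha$ is one of $W$, with the same number of mirrors. So $W_\alpha$ satisfies the hypotheses on the group.

Now let $Y$ be thick. We must show $f_\alpha|_Y=0$. We know $f|_Y=0$, which suffices if no $\gamma_j$ vanishes on $Y$.

Suppose some $\gamma_j$ vanishes on $Y$, and consider the rank-three system $\Psi=\Phi\cap Y^\perp$. It contains $\alpha$, the irreducible rank-two system $\Psi\cap H$, and the root $\gamma_j$, which is orthogonal to neither. So $\Psi$ is irreducible. It is not of type $H_3$, because $m\le4$.

A root of $A_3$ is orthogonal to only one positive root, and a long root of $B_3$ to only two. But $\alpha$ is orthogonal to at least three. Hence $\Psi$ has type $B_3$, and $\alpha=(0,0,1)$ in suitable standard coordinates $z_1,z_2,z_3$ on $Y^\perp$. Exactly two of the $\gamma_j$ lie in $\Psi$, and

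$$S_\alpha^2=z_1^2z_2^2\,U,\qquad U|_Y\not\equiv0 .$$

Fix $y\in Y$. Each homogeneous component of $z\mapsto f(y+z)$ is a symmetric polynomial in $z_1^2,z_2^2,z_3^2$. It vanishes at $(0,0,1)$ and at $(1,1,1)$, since each of these vectors spans a thick flat together with $Y$.

In terms of the elementary symmetric functions $E_1,E_2$ of the $z_i^2$, the components of degree less than six have the forms $c$, $cE_1$ and $cE_1^2+c'E_2$. The two conditions force all of them to be zero. Thus $f(y+z)=O(|z|^6)$, which gives $U(y)f_\alpha(y)=0$. So $f_\alpha|_Y=0$.

By induction and (4), there is a unique constant $c_\alpha$ with $f=c_\alpha Q$ on $\alpha^\perp$.

*Step 3: the constants agree.* Let $\alpha\ne\beta$ be positive roots and put $X=\alpha^\perp\cap\beta^\perp$. If $m(X)=3$, the two mirrors are conjugate, so $c_\alpha=c_\beta$.

If $m(X)\in\{2,4\}$, then $X$ is a mirror of $W_\alpha$, so $Q_\alpha|_X\not\equiv0$ by Proposition 6. By (4), $Q|_{\alpha^\perp}$ vanishes along $X$ to order exactly $m(X)-2$.

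- If $m(X)=2$, then $Q|_X\not\equiv0$, and $c_\alpha Q=f=c_\beta Q$ on $X$.
- If $m(X)=4$, then $Q^X\not\equiv0$, and (5) gives $c_\alpha Q^X=f^X=c_\beta Q^X$.

So all $c_\alpha$ equal one constant $c$. The polynomial $f-cQ$ vanishes on $N$ hyperplanes and has degree less than $N$. It is therefore zero. ∎

**Proposition 8.** If $-1\in W$, then $Q\ge0$ on $V$.

*Proof.* We induct on $n$, the case $n=0$ being trivial. Since $Q$ is multiplicative for products, we may assume $W$ irreducible. The classification leaves two cases.

*Types $A_1$, $B_n$, $D_{2k}$, $E_7$, $E_8$, $F_4$.* Here $m(X)\le4$ for all $X$. Choose a crystallographic root system for $W$, and let $\Pi$ be the product of its positive roots of even height. All $d_i$ are even because $-1\in W$. By (F3),

$$\deg\Pi=\sum_i\left\lfloor\frac{d_i-1}{2}\right\rfloor=\frac{N-n}2 .$$

The roots orthogonal to a thick flat include a triple $\beta,\gamma,\beta+\gamma$, and one of these has even height. So $\Pi$ vanishes on every thick flat. Lemma 7 gives

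$$\sum_{w\in W}\Pi(w\xi)^2=c\,Q(\xi).$$

Integrating against $g$ and using (1) shows $c>0$. Hence $Q\ge0$.

*Types $I_2(2k)$, $H_3$, $H_4$.* By (4) and induction, $Q\ge0$ on every mirror. We pass to all of $V$ by a degree argument of the kind used in [AV, FRS].

Let $d_n$ be the largest degree, and take $u_1=|\xi|^2$. In the three cases, $(\deg Q,\,2d_n)$ equals

$$(2k-2,\,4k),\qquad(12,\,20),\qquad(56,\,60).$$

Thus $\deg Q<2d_n$, and $Q=A+Bu_n$ with $A,B$ polynomials in $u_1,\dots,u_{n-1}$.

Given $\xi_0\in V$, the set $K=\{\xi:u_i(\xi)=u_i(\xi_0)\text{ for }i<n\}$ is compact. By (F2), $(u_1,\dots,u_n)$ is a local diffeomorphism at regular points. So the maximum and the minimum of $u_n$ on $K$ are attained on mirrors. On $K$, the polynomial $Q$ is an affine function of $u_n$ that is nonnegative at both extremes. Hence $Q(\xi_0)\ge0$. ∎

**Proof of Theorem 4.** Let $W$ be arbitrary. Its longest element $w_0$ is an involution with $w_0\Phi^+=-\Phi^+$. Put $L=\ker(w_0+1)$, and use the subscript $L$ for objects attached to the root system $\Phi\cap L$ in $L$.

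Since $w_0$ fixes $L^\perp$ pointwise, (F1) shows that $W_L$ contains $-1$ on $L$. By Propositions 6 and 8, $\nu_L=Q_L\,d_L\xi$, where $Q_L\ge0$ is a nonzero polynomial and $d_L\xi$ is Lebesgue measure on $L$.

The involution $\gamma\mapsto-w_0\gamma$ of $\Phi^+$ preserves restrictions to $L$, and its fixed set is $\Phi^+\cap L$. Hence $J|_L=S^2J_L$, where $S$ is a product of $(N-N_L)/2$ restricted roots. No root vanishes on $L$, because $w_0$ fixes no root. Therefore

$$\tau=S^2Q_L\,d_L\xi$$

is a nonzero positive measure on $V$ giving no mass to the mirrors.

Let $\tilde\epsilon=\prod_{\gamma\in\Phi^+\cap L}\operatorname{sgn}\gamma$, regarded as a function on $V$. It is invariant under translation by $L^\perp$, so

$$i^NJ\,\widehat{\tilde\epsilon}=i^{N-N_L}\tau=\pm\tau .$$

The function $\sum_w\det(w)\,\tilde\epsilon\circ w$ is anti-invariant and constant on each chamber. So it equals $c\,\epsilon$ almost everywhere, for some real $c$. (Compare the expansion over Herb's 2-structures in [EMR3].) Taking Fourier transforms and multiplying by $i^NJ$ gives

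$$c\,\nu=\pm\sum_{w\in W}w_*\tau .$$

The right side is nonzero, so $c\neq0$. Thus $\nu$ is a real multiple of $\sum_w w_*\tau$, and (1) shows that the multiple is positive. ∎

## 5. The Gaussian pizza

Define the entire function

$$G(a)=\int\epsilon(x)e^{-|x-a|^2}dx=\pi^{n/2}\,\hat\epsilon\big[g\,e^{i\langle a,\cdot\rangle}\big]. \tag{6}$$

Let $G_d$ be the homogeneous part of degree $d$ of its Taylor series.

We need two consequences of (F4). First, for regular $a$, any $\xi\in V$, and any $h\in C^N(\mathbb R)$,

$$\frac1{|W|}\sum_w\det(w)\,h(\langle wa,\xi\rangle)=\kappa J(a)J(\xi)\int h^{(N)}(\langle y,\xi\rangle)\,d\mu_a(y). \tag{7}$$

For monomials $h$, this follows by comparing homogeneous parts in (F4). The general case follows by polynomial approximation in $C^N$ on a compact interval.

Second, if $a$ and $\xi$ are both regular, then

$$\mu_a\{y:\langle y,\xi\rangle\ne0\}>0. \tag{8}$$

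Otherwise, at $z=it\xi$ the right side of (F4) would be $\kappa J(a)J(\xi)(it)^N$. This is unbounded for real $t$, while the left side is bounded.

**Lemma 9.** We have $G(a)=J(a)\sum_{j\ge0}(-1)^jM_j(a)$, where $M_j$ is an invariant homogeneous polynomial of degree $2j$ that is positive at regular points. The constant $M_0$ has the value stated in Theorem 2.

*Proof.* By (6),

$$G_d(a)=\pi^{n/2}\frac{i^d}{d!}\,\hat\epsilon\big[g\,\langle a,\cdot\rangle^d\big].$$

Since $\hat\epsilon$ is anti-invariant, we may antisymmetrize the test function. For regular $a$, formula (7) then gives $G_d(a)=0$ for $d<N$, and

$$G_{N+k}(a)=\pi^{n/2}\kappa J(a)\,\frac{i^k}{k!}\iint\langle y,\xi\rangle^k\,d\mu_a(y)\,g(\xi)\,d\nu(\xi).$$

As $G$ is real, the terms with $k$ odd vanish. For $k=2j$, the inner integral is nonnegative for all $\xi$, and positive for regular $\xi$ by (8). By Theorem 4 the double integral is positive. So $M_j=(-1)^jG_{N+2j}/J$ is positive at regular points. It is an invariant polynomial by (F2).

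To find $M_0$, write $e^{-|x-a|^2}=e^{-|a|^2}e^{2\langle a,x\rangle}e^{-|x|^2}$ in (6), antisymmetrize, and apply (F4). The term of degree $N$ gives $M_0=2^N\kappa\pi^{n/2}Z(1/2)$.

The polynomial $J$ is harmonic by (F2), so $\int J(x)e^{-|x-a|^2}dx=\pi^{n/2}J(a)$. The same calculation for this integral gives $2^N\kappa Z(1)=1$. By (F5) and the duplication formula,

$$M_0=\pi^{n/2}\frac{Z(1/2)}{Z(1)}=\pi^{n/2}\,2^N\prod_i\frac{\Gamma(1+d_i/2)}{\Gamma(3/2)\,d_i!}=\pi^{n/2}\,2^N\prod_i\frac{2^{1-d_i}}{\Gamma\!\left(\frac{d_i+1}2\right)} .$$

The powers of two cancel because $\sum(d_i-1)=N$. ∎

## 6. From the Gaussian to the ball

Let $\mathbb S$ be the unit sphere. For $|a|\le R$, polar coordinates at the origin give

$$P(a,R)=\frac1n\int_{\mathbb S}\epsilon(\theta)\,\rho(\langle a,\theta\rangle)^n\,d\theta,\qquad \rho(s)=s+\sqrt{s^2+R^2-|a|^2}. \tag{9}$$

**Lemma 10.** For an integer $n\ge1$, let $\phi(z)=(z+\sqrt{1+z^2})^n$. Then, for all $k\ge0$,

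$$\phi^{(k)}(0)=n\,2^{k-1}\,\frac{\Gamma(\frac{n+k}2)}{\Gamma(1+\frac{n-k}2)} .$$

Moreover, $\phi^{(k)}>0$ on $\mathbb R$ for $0\le k\le n+1$.

*Proof.* Differentiating $(1+z^2)\phi''+z\phi'=n^2\phi$ gives

$$(1+z^2)\phi^{(k+2)}+(2k+1)z\phi^{(k+1)}=(n^2-k^2)\phi^{(k)}.$$

The formula follows by induction from $\phi(0)=1$ and $\phi'(0)=n$.

Taking $k=n$ shows that $\phi^{(n+1)}$ solves a first-order homogeneous linear equation. It is positive at $0$, hence everywhere. For $z<-1$, the function $\phi(z)=(\sqrt{1+z^2}-z)^{-n}$ is a convergent power series in $1/z$ without constant term. So $\phi$ and all its derivatives tend to zero at $-\infty$. Repeated integration from $-\infty$ gives the remaining inequalities. ∎

**Lemma 11.** For $|a|<R$,

$$P(a,R)=\sum_{d\ge0}\frac{G_d(a)\,R^{n-d}}{\Gamma(1+\frac{n-d}2)} .$$

*Proof.* By scaling, take $R=1$. Write $a=te$ with $|e|=1$, and put $c=\langle e,\theta\rangle$. In (9) we have $\rho=tc+\sqrt{1-t^2(1-c^2)}$. This is holomorphic in the disc $|t|<1$ and bounded there, uniformly in $\theta$. So $P(te,1)$ extends holomorphically to this disc, and it suffices to compare Taylor coefficients.

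Near $t=0$ we have $\rho^n=(1-t^2)^{n/2}\phi\big(tc/\sqrt{1-t^2}\big)$. Lemma 10 and the binomial series give

$$\frac{\rho^n}{n}=\sum_{k,l\ge0}\frac{(2c)^k(-1)^l\,\Gamma(\frac{n+k}2)}{2\,k!\,l!}\cdot\frac{t^{k+2l}}{\Gamma(1+\frac{n-k-2l}2)} .$$

On the other hand, $G(te)$ is the integral over $\mathbb S$ of $\epsilon(\theta)$ times

$$\int_0^\infty r^{n-1}e^{-r^2+2rtc-t^2}dr=\sum_{k,l\ge0}\frac{(2c)^k(-1)^l\,\Gamma(\frac{n+k}2)}{2\,k!\,l!}\,t^{k+2l}.$$

Comparing the coefficients of $t^d$ proves the lemma. ∎

**Proof of Theorem 2.** Combine Lemmas 9 and 11 with the identity

$$\frac{(-1)^j}{\Gamma(1-q-j)}=\frac{(q)_j}{\Gamma(1-q)} .\qquad∎ \tag{10}$$

**Proof of Theorem 1.** *Case $N\ge n$.* If $q$ is a positive integer, Theorem 2 gives $P=0$ for $|a|<R$. Otherwise, since every $(q)_j\ge0$, it gives

$$\Gamma(1-q)\,\frac{P(a,R)}{J(a)}\ \ge\ M_0R^{n-N}>0 .$$

Both statements extend to $|a|=R$ by continuity. For a positive half-integer $q$, the sign of $\Gamma(1-q)$ is $(-1)^{q-1/2}$.

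For the crust, differentiate the series:

$$C(a,R)=\partial_RP(a,R)=\frac{2J(a)}{\Gamma(-q)}\sum_{j\ge0}(q+1)_j\,M_j(a)\,R^{-2q-2j-1}.$$

The sum is positive, which gives the stated sign.

*Case $N<n$.* Both gamma factors are now positive. Antisymmetrize (9) and apply (7) with $h=\rho^n/n$:

$$P(a,R)=\kappa J(a)\int_{\mathbb S}|J(\theta)|\int h^{(N)}(\langle y,\theta\rangle)\,d\mu_a(y)\,d\theta .$$

If $|a|<R$, then $h^{(N)}>0$ by Lemma 10 and scaling. If $|a|=R$, then $h(s)=(2\max(s,0))^n/n$. This function is $C^N$, and $h^{(N)}$ is nonnegative everywhere and positive for $s>0$. Since $\mu_a\ne\delta_0$ by (8), the double integral is again positive. So $P/J(a)>0$.

For the crust, apply the same argument to

$$\partial_Rh=\frac{R}{n-1}\,\partial_s(\rho^{n-1}).$$

Its $N$-th derivative in $s$ is positive by Lemma 10 for the exponent $n-1$, since $N+1\le n$. ∎

**Proof of Theorem 3.** Put $\lambda_i=p_i-(n-i)$. Then $\lambda$ is a partition with $\lambda_n=0$, and the monomial has degree $d=N+2|\lambda|$. By (6), its coefficient in $G$ is

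$$\frac{\pi^{n/2}\,i^d}{\prod_i(2p_i)!}\ \hat\epsilon\Big[g\prod_i\xi_i^{2p_i}\Big].$$

Antisymmetrize over the coordinate permutations, which lie in $W$. This replaces $\prod_i\xi_i^{2p_i}$ by

$$\frac1{n!}\det(\xi_i^{2p_j})=\frac{2^{N/2}}{n!}\,J(\xi)\,s_\lambda(\xi_1^2,\dots,\xi_n^2),$$

where $s_\lambda$ is the Schur polynomial. By Lemma 11 and (10), the coefficient in $P(a,1)$ is a positive multiple of

$$\frac{(q)_{|\lambda|}}{\Gamma(1-q)}\int s_\lambda(\xi_1^2,\dots,\xi_n^2)\,g(\xi)\,d\nu(\xi).$$

At a regular point, at most one coordinate vanishes. The polynomial $s_\lambda$ is symmetric with nonnegative coefficients, and it contains the monomial with exponent $\lambda$, where $\lambda_n=0$. So the integrand is positive at regular points, and the integral is positive by Theorem 4.

Finally, $q=n(n-2)/2$ is positive and $q-\frac12$ is odd. Hence $\Gamma(1-q)<0$, and the coefficient is negative. ∎

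**Comparison with computed values.** The constant $M_0/\Gamma(1-q)$ reproduces every leading coefficient in Tables 1 and 2 of [E], after the normalization used there.

The heat equation and the homogeneity of $\epsilon$ give $\Delta G_{d+2}=-2d\,G_d$. So when $W$ acts irreducibly, the ratio of the second term in Theorem 2 to the first is

$$\frac{N(N-n)}{2n+4N}\cdot\frac{|a|^2}{R^2}.$$

This matches the tables for $A_2,A_3,A_7,D_3,D_5,D_7$. The second entry for $A_6$, printed there with a positive sign, appears to be a misprint. Its coefficient should be $-3^2\cdot5\cdot7^2\cdot11\cdot13/2^{13}$.

## References

[AV] J. Acevedo and M. Velasco, *Test sets for nonnegativity of polynomials invariant under a finite reflection group*, J. Pure Appl. Algebra 220 (2016), 2936–2947.

[BBO] P. Biane, P. Bougerol and N. O'Connell, *Continuous crystal and Duistermaat–Heckman measure for Coxeter groups*, Adv. Math. 221 (2009), 1522–1583.

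[Br] Yu. A. Brailov, *Reflection groups and the pizza theorem*, St. Petersburg Math. J. 33 (2022), 891–896.

[E] R. Ehrenborg, *Conjectures for cutting pizza with Coxeter arrangements*, arXiv:2410.13593.

[EMR1] R. Ehrenborg, S. Morel and M. Readdy, *Sharing pizza in n dimensions*, Trans. Amer. Math. Soc. 375 (2022), 5829–5857.

[EMR2] R. Ehrenborg, S. Morel and M. Readdy, *Pizza and 2-structures*, arXiv:2105.07288.

[EMR3] R. Ehrenborg, S. Morel and M. Readdy, *A generalization of combinatorial identities for stable discrete series constants*, arXiv:1912.00506.

[Et] P. Etingof, *A uniform proof of the Macdonald–Mehta–Opdam identity for finite Coxeter groups*, Math. Res. Lett. 17 (2010).

[FRS] T. Friedl, C. Riener and R. Sanyal, *Reflection groups, reflection arrangements, and invariant real varieties*, arXiv:1602.06732.

[GKM] M. Goresky, R. Kottwitz and R. MacPherson, *Discrete series characters and the Lefschetz formula for Hecke operators*, Duke Math. J. 89 (1997), 477–554.

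[Go] M. Goldberg, *Solution to Problem 660* (posed by L. J. Upton), Math. Mag. 41 (1968), 46.

[H] J. E. Humphreys, *Reflection Groups and Coxeter Groups*, Cambridge University Press, 1990.

[MD] R. Mabry and P. Deiermann, *Of cheese and crust: a proof of the pizza conjecture and other tasty results*, Amer. Math. Monthly 116 (2009), 423–438.

[O] E. M. Opdam, *Dunkl operators, Bessel functions and the discriminant of a finite Coxeter group*, Compositio Math. 85 (1993), 333–373.

[R] M. Rösler, *Positivity of Dunkl's intertwining operator*, Duke Math. J. 98 (1999), 445–463.
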